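\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ah}{\mathsf h}\newcommand{\ac}{\mathsf c}
\newcommand{\aH}{\mathsf H}\newcommand{\aC}{\mathsf C}
\newcommand{\aF}{\mathsf F}
\newcommand{\sL}{\mathsf L}\newcommand{\sA}{\mathsf A}
\newcommand{\cE}{\mathcal E}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Len}{Len}\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\arcosh}{arcosh}

\title{Loop exponents of Fortuin--Kasteleyn planar maps\\
from a fixed point equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki, Laslier and Ray on the
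length and area of a typical loop in a self-dual Fortuin--Kasteleyn planar map
with $q\in(0,4)$. A hitting time attached to Sheffield's encoding turns out to
have the law of an exponential variable plus either zero, the sum of two
independent copies of itself, or their absolute difference. Both exponents
follow from this equation. The only result on planar maps that we use is the
encoding itself.
\end{abstract}

\tableofcontents

\section{Introduction}

Planar maps decorated by the self-dual Fortuin--Kasteleyn (FK) model are among
the basic discretisations of Liouville quantum gravity. Fix $q\in(0,4)$. The
model of size $n$ is a random rooted planar map $M_n$ with $n$ edges, together
with a subset $T_n$ of its edges, such that
\begin{equation}\label{FK}
\P(M_n=\mathbf m,\ T_n=\mathbf t)\ \propto\ \sqrt q^{\,\ell(\mathbf m,\mathbf t)} .
\end{equation}
Here $\ell$ counts the loops that separate primal from dual clusters; see
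Section~\ref{S:model}. Sheffield \cite{She} encoded these maps by words in five
letters, and proved that an associated lattice path converges to a correlated
planar Brownian motion. Berestycki, Laslier and Ray \cite{BLR} used this limit
to find the tail exponents of the length and area of a typical loop. Our purpose
is to show that their theorem follows from a one-step recursion, with no scaling
limit.

\subsection{Main result}

Let $L_n$ be chosen uniformly among the loops of $(M_n,T_n)$. Write $\Len(L_n)$
for the number of triangles that it crosses. Write $\Area(L_n)$ for the number
of triangles that it crosses or separates from the root. (One loop crosses the
root edge. It is chosen with vanishing probability, so any convention will do
for it.) Set
\[
\theta=\frac1\pi\arccos\frac{\sqrt q}2\in(0,\tfrac12),\qquad
\alpha=1-\theta,\qquad
p_0=\frac1{2\alpha}=\frac{\pi}{4\arccos\big(\frac12\sqrt{2-\sqrt q}\big)} .
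\]
In terms of the SLE parameter $\kappa'\in(4,8)$ of the model, $p_0=\kappa'/8$.

\begin{thm}\label{T:main}
The pair $(\Len(L_n),\Area(L_n))$ converges in law to a pair $(\sL,\sA)$ of
finite random variables. There are constants $c_1,c_2,c_3>0$, depending only on
$q$, such that
\begin{equation}\label{length}
\P(\sL>k)\sim c_1k^{-1/p_0}\qquad\text{as }k\to\infty,
\end{equation}
and
\begin{equation}\label{area}
\frac{c_2}{k}\le\P(\sA>k)\le\frac{c_3\log k}{k}\qquad\text{for all }k\ge2 .
\end{equation}
\end{thm}

This contains Theorem 1.1 of \cite{BLR}, where the two tails are given as
$k^{-1/p_0+o(1)}$ and $k^{-1+o(1)}$.

\begin{remark}
Since $1/p_0>1$, the bounds \eqref{area} also hold, with other constants, if the
triangles crossed by the loop are left out of the area.
\end{remark}

\subsection{Earlier work and the idea of the proof}

The proof in \cite{BLR} transfers cone estimates from Brownian motion to
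Sheffield's non-Markovian path, by means of perturbed harmonic functions. It
then treats the area through conditional moments of heavy-tailed sums. Gwynne,
Mao and Sun \cite{GMS} independently obtained regularly varying tails, also
starting from Sheffield's invariance principle.

The closest work to ours is that of Berestycki and Da Silva \cite{BDS}. They
relate the hitting time $\tau$ below to the partition function of the fully
packed $O(\sqrt q)$ model. They then solve the resolvent equation given by the
gasket decomposition \cite{BBG}, after using probabilistic estimates on the
words to justify the ansatz that this method requires. They obtain a local form
of \eqref{length}, so the sharp asymptotics \eqref{length} is not new. The
explicit density \eqref{rho} is equivalent to their spectral density, which was
predicted by Gaudin and Kostov \cite{GK}. The case $q=4$ is treated along
similar lines by Da Silva, Hu, Powell and Wong \cite{DHPW}. For the area
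exponent, the only earlier proof we know is the one in \cite{BLR}.

We keep the starting point of \cite{BLR}: the description of a loop by its
envelope, the passage to an i.i.d.\ word (see also \cite{She,Chen}), and the
reduced walk, whose two coordinates are independent in continuous time. All of
this is reproved below. A typical loop closes when one of the two coordinates
reaches $-1$. Let $\tau$ be the time at which a given coordinate does so, and
$\sigma$ the number of letters it has used.

The new observation is that a long jump of one coordinate is itself produced by
a race between two independent walks, and that the jump is the position of the
loser when the race ends. The time needed to undo the jump is therefore the
\emph{margin of victory} $|\tau_1-\tau_2|$. This gives a closed equation for the
law of $(\tau,\sigma)$, Proposition~\ref{P:rde}, in which the unknown jump
distribution does not appear. The equation identifies the law of $\sigma$ at
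once, and that of $\tau$ after a short calculation. It also gives the upper
bound on the area by iterating one linear inequality. We need no invariance
principle, cone estimate or gasket decomposition, and we do not need to know
that the reduced walk is centred.

Section~\ref{S:setup} describes the encoding. Section~\ref{S:reduction} derives
Theorem~\ref{T:main} from three facts about $(\tau,\sigma)$, and
Section~\ref{S:rw} proves them. Below, $c$ and $C$ denote positive constants
that depend only on $q$.

\section{Background and setup}\label{S:setup}

\subsection{The FK model and its loops}\label{S:model}

Let $\mathbf m$ be a rooted planar map with $n$ edges and $\mathbf t$ a set of
its edges. Place a dual vertex in each face and join it to every corner of that
face by a \textbf{green edge}. The $2n$ green edges cut the sphere into $n$
quadrangles, one for each edge of $\mathbf m$, and the root of $\mathbf m$
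singles out a green root edge. In each quadrangle draw the primal diagonal if
the corresponding edge is in $\mathbf t$, and the dual diagonal otherwise. This
gives $2n$ triangles, each with two green sides.

Joining the midpoints of the two green sides in every triangle produces a family
of disjoint simple closed curves, the \textbf{loops}. The green edges crossed by
a loop have their primal endpoints on one side of it, the \emph{primal side},
and their dual endpoints on the other, the \emph{dual side}.

\subsection{Words and Sheffield's bijection}

Consider words in the \emph{burgers} $\ah,\ac$ and the \emph{orders}
$\aH,\aC,\aF$, read from left to right. An $\aH$ eats the most recent uneaten
$\ah$, a $\aC$ eats the most recent uneaten $\ac$, and an $\aF$ eats the most
recent uneaten burger of either kind. If there is no such burger, the order
stays unfilled. An order and the burger it eats are \textbf{matched}. The
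\textbf{reduced word} $\overline w$ lists the unfilled orders of $w$ and then
its uneaten burgers, and $w$ is \textbf{balanced} if $\overline w$ is empty.
Reduction is compatible with concatenation, and whether two letters are matched
depends only on them and on the letters between them \cite[Section~2]{She}.

\begin{thm}[{Sheffield \cite[Section 4.1]{She}}]\label{T:bij}
Pairs $(\mathbf m,\mathbf t)$ with $n$ edges are in bijection with balanced
words $X_1\cdots X_{2n}$, as follows. The green edges can be listed as
$e_0,e_1,\dots,e_{2n}=e_0$, starting from the root, and the quadrangles can be
cut into triangles $\Delta_1,\dots,\Delta_{2n}$, so that:
\begin{itemize}
\item the green sides of $\Delta_k$ are $e_{k-1}$ and $e_k$;
\item if $i<j$ are matched, then $\Delta_i$ and $\Delta_j$ form a quadrangle
with sides $e_{i-1},e_i,e_{j-1},e_j$ in cyclic order, whose diagonal is primal
if $X_i=\ah$ and dual if $X_i=\ac$;
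\item the triangulation of $(\mathbf m,\mathbf t)$ is obtained by flipping the
diagonal of every such quadrangle with $X_j=\aF$.
\end{itemize}
The number of loops is one more than the number of letters $\aF$.
\end{thm}

Define $p\in(0,\frac12)$ by $\sqrt q=2p/(1-p)$. From now on $(X_k)_{k\in\mathbb
Z}$ is an i.i.d.\ sequence with law
\[
\wt(\ah)=\wt(\ac)=\frac14,\qquad \wt(\aH)=\wt(\aC)=\frac{1-p}4,\qquad
\wt(\aF)=\frac p2 ,
\]
and the weight $\wt(w)$ of a word is the product of the weights of its letters.
A balanced word of length $2n$ has weight
$(\frac{1-p}{16})^n\sqrt q^{\,\#\aF}$. Hence $X_1\cdots X_{2n}$, conditioned to
be balanced, encodes a sample of \eqref{FK}.

\subsection{Envelopes and the geometry of loops}

An \textbf{envelope} is a word whose last letter is an $\aF$ matched with its
first letter. Its \textbf{type} is that first letter. If $\ah v\aF$ is an
envelope, then no order in $v$ eats the initial $\ah$, and no burger of $v$
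survives $v$. So the envelope reduces to $\aC^r$ for some $r\ge0$. In the same
way an envelope of type $\ac$ reduces to $\aH^r$. In particular, all burgers and
all letters $\aF$ of an envelope are matched inside it. Two envelopes in a word
are therefore nested or disjoint.

A \textbf{block} is an envelope or a single letter other than $\aF$. A word in
which every $\aF$ is matched splits uniquely into blocks, as one sees by reading
it from the right. The \textbf{pieces} of an envelope $X_i\cdots X_j$ are the
blocks of $X_i\cdots X_{j-1}$. The leftmost piece is the single letter $X_i$.

\begin{lemma}\label{L:loop}
The envelopes in a balanced word are in bijection with the loops that do not
cross $e_0$. If $L$ corresponds to the envelope $\omega$, then
\begin{equation}\label{dictionary}
\Len(L)=\#\{\text{pieces of }\omega\},\qquad
\Area(L)=\Len(L)+\sum_B(|B|-1),
\end{equation}
where $B$ ranges over the pieces of $\omega$ that are envelopes of the type
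opposite to that of $\omega$.
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \x in {0,4.6}{
 \begin{scope}[xshift=\x cm]
 \draw[green!55!black,thick] (-1.3,0)--(0,1)--(1.3,0)--(0,-1)--cycle;
 \fill[blue] (-1.3,0) circle (2pt) (1.3,0) circle (2pt);
 \fill[red] (0,1) circle (2pt) (0,-1) circle (2pt);
 \node at (-1,.72) {$e_{i-1}$}; \node at (.9,.72) {$e_i$};
 \node at (1.05,-.72) {$e_{j-1}$}; \node at (-.9,-.72) {$e_j$};
 \end{scope}}
\draw[blue,thick] (-1.3,0)--(1.3,0);
\node at (0,.4) {$\Delta_i$}; \node at (0,-.4) {$\Delta_j$};
\draw[->] (1.9,0)--(2.7,0);
\draw[red,thick] (4.6,1)--(4.6,-1);
\node at (4.15,0) {$j$}; \node at (5.05,0) {$i$};
\end{tikzpicture}
\caption{The flip for an envelope $X_i\cdots X_j$ of type $\ah$, and the labels
of the two new triangles. Primal vertices are blue and dual vertices are red.}
\label{F:flip}
\end{figure}

\begin{proof}
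Give an unflipped triangle $\Delta_k$ the label $k$. For an envelope
$X_i\cdots X_j$, the flip creates a triangle with green sides $e_i,e_{j-1}$,
which we label $i$, and one with green sides $e_{i-1},e_j$, which we label $j$
(Figure~\ref{F:flip}). The diagonal between them is dual for type $\ah$ and
primal for type $\ac$. The triangles labelled $i,\dots,j-1$ form a connected
set, and so do the remaining triangles. Indeed, consecutive $\Delta_k$ share an
edge, and since envelopes do not cross, every other flip takes place within one
of these two sets.

Let $\omega=X_i\cdots X_j$ and let $L$ be the loop that crosses $e_i$. For each
piece $X_{i'}\cdots X_{j'}$ other than $X_i$, whether a letter or an envelope,
the triangle labelled $j'$ leads from $e_{i'-1}$ to $e_{j'}$. So $L$ goes from
$e_i$ to $e_{j-1}$ using one triangle for each of these pieces, and then closes
up through triangle $i$. This proves the length formula. It also shows that $L$
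avoids $e_0$ and that $i$ is the least index of a green edge crossed by $L$.
Different envelopes thus give different loops, and the count in
Theorem~\ref{T:bij} shows that all loops avoiding $e_0$ arise in this way.

Suppose that $\omega$ has type $\ah$; the other case is symmetric. The triangles
with labels outside $\{i,\dots,j-1\}$ form a connected set that avoids $L$. This
set contains $e_0$ and the dual diagonal of triangle $i$. Hence the root is on
the dual side of $L$. Now let $B=X_{i'}\cdots X_{j'}$ be a piece that is an
envelope. The $|B|-1$ triangles labelled $i',\dots,j'-1$ form a connected set
that avoids $L$ and contains the diagonal of triangle $j'$, a triangle crossed
by $L$. They lie on the primal side exactly when this diagonal is primal, that
is, when $B$ has type $\ac$. All triangles are now accounted for.
\end{proof}

\subsection{The typical loop}

The number of burgers minus the number of orders in $X_{-m}\cdots X_{-1}$ is a
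simple random walk in $m$, so it almost surely becomes positive. Hence, given
$X_0=\aF$, the letter $X_0$ is almost surely matched. Let $W$ be its envelope,
so that $\P(W=\omega)=\wt(\omega)/(p/2)$. We \emph{define} $\sL$ and $\sA$ by
applying the formulas \eqref{dictionary} to $W$.

\begin{prop}\label{P:limit}
$(\Len(L_n),\Area(L_n))$ converges in law to $(\sL,\sA)$.
\end{prop}

\begin{proof}
For a fixed word $\omega$, let $N_\omega$ be the number of its occurrences as
consecutive letters of $X_1\cdots X_{2n}$. Changing one letter changes
$N_\omega$ by at most $|\omega|$. By the Azuma--Hoeffding inequality,
$\P(|N_\omega/2n-\wt(\omega)|>\varepsilon)$ decays exponentially in $n$ for each
$\varepsilon>0$. The word is balanced with probability $e^{-o(n)}$
(Lemma~\ref{L:balanced}), so $N_\omega/2n\to\wt(\omega)$ in probability under
this conditioning as well.

Given the balanced word, the envelope of $L_n$ is spelled $\omega$ with
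probability $N_\omega/(N_\aF+1)$, which tends to $\P(W=\omega)$. These limits
sum to one, so the envelope of $L_n$ converges in law to $W$. Now apply
Lemma~\ref{L:loop}.
\end{proof}

\section{Reduction to a hitting time}\label{S:reduction}

\subsection{The reduced walk}

Condition on $X_0=\aF$ and cut $\cdots X_{-2}X_{-1}$ into blocks, starting from
the right. The blocks are i.i.d., each word that is a block having probability
equal to its weight. Call a block an \textbf{$\ah$-step} if it is one of the
following:
\[
\begin{array}{l|c|c}
\text{block}&\text{increment}&\text{probability, given an $\ah$-step}\\ \hline
\ah&-1&1/2\\
\aH&+1&(1-p)/2\\
\text{an envelope of type $\ac$, reducing to $\aH^r$}&+r&p/2
\end{array}
\]
The other blocks are \textbf{$\ac$-steps}, with increments defined
symmetrically. Reveal the blocks at the times of an independent Poisson process
$(\Pi_t)$ of rate $2$. The $\ah$-steps and the $\ac$-steps then form two
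independent marked Poisson processes of rate $1$. Let $Y^\ah_t$ and $Y^\ac_t$ be
the sums of their increments up to time $t$. Let $\tau^\ah$ be the first time at
which $Y^\ah$ equals $-1$, and let $\sigma^\ah$ be the total number of letters
in the $\ah$-steps up to and including that time. Define $(\tau^\ac,\sigma^\ac)$
likewise. These two pairs are independent copies of one pair $(\tau,\sigma)$.

By induction, for $t<\tau^\ah\wedge\tau^\ac$ the blocks revealed so far reduce
to a word made of $Y^\ah_t$ letters $\aH$ and $Y^\ac_t$ letters $\aC$. The block
revealed at time $\tau^\ah\wedge\tau^\ac$ is a burger that none of these orders
can eat, so it is eaten by $X_0$. Thus \emph{the pieces of $W$ are the blocks
revealed up to time $\tau^\ah\wedge\tau^\ac$}. As $W$ is finite,
$\P(\tau=\infty)^2=0$. By \eqref{dictionary},
\begin{equation}\label{Lrace}
\{\tau^\ah\wedge\tau^\ac>t\}=\{\sL>\Pi_t\}.
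\end{equation}

On the event $\{\tau^\ah<\tau^\ac\}$, the envelope $W$ has type $\ah$ and
reduces to $\aC^r$ with $r=Y^\ac_{\tau^\ah}$. In \eqref{dictionary}, each
$\ah$-step then contributes its full length to the area, and each $\ac$-step
contributes $1$. Therefore
\begin{equation}\label{Arace}
\sigma^\ah\le\sA\le\sigma^\ah+\sL\qquad\text{on }\{\tau^\ah<\tau^\ac\}.
\end{equation}
The symmetric statements hold on $\{\tau^\ac<\tau^\ah\}$.

\begin{thm}\label{T:hit}
There is a constant $c_0>0$ such that:
\begin{enumerate}
\item[(i)] $\P(\sigma>k)\sim\sqrt{2/(\pi k)}$ as $k\to\infty$;
\item[(ii)] $\P(\tau>t)\sim c_0t^{-\alpha}$ as $t\to\infty$;
\item[(iii)] $\E[\sigma^\ah\wedge k;\ \tau^\ah<\tau^\ac]\le C\log k$ for all
integers $k\ge2$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{S:rw}. We first deduce the main theorem from it.

\subsection{Proof of Theorem \ref{T:main}}

The convergence in law is Proposition~\ref{P:limit}.

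\paragraph{The length exponent.}
By \eqref{Lrace}, $\P(\sL>\Pi_t)=\P(\tau>t)^2$. For fixed
$\varepsilon\in(0,1)$, the probability that $|\Pi_t-2t|>2\varepsilon t$ is
exponentially small in $t$. Up to such an error,
\[
\P\big(\sL>2(1+\varepsilon)t\big)\le\P(\tau>t)^2\le
\P\big(\sL>2(1-\varepsilon)t\big).
\]
Using (ii) and letting $\varepsilon\to0$, we get
$\P(\sL>k)\sim c_0^2(k/2)^{-2\alpha}$. This is \eqref{length}.\qed

\paragraph{The area exponent.}
By \eqref{Arace}, $\sA\ge\sigma^\ah\wedge\sigma^\ac$. So (i) gives
\begin{equation}\label{Alower}
\P(\sA>k)\ge\P(\sigma>k)^2\sim\frac2{\pi k}.
\end{equation}
In the other direction, \eqref{Arace}, Markov's inequality and (iii) give
\[
\P(\sA>2k)\le\P(\sL>k)+2\,\P(\sigma^\ah>k,\ \tau^\ah<\tau^\ac)
\le Ck^{-2\alpha}+\frac{C\log k}k .
\]
Since $2\alpha>1$, this proves \eqref{area}.\qed

\section{Random walk estimates}\label{S:rw}

\subsection{The fixed point equation}

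\begin{prop}\label{P:rde}
Let $(\tau_1,\sigma_1)$ and $(\tau_2,\sigma_2)$ be copies of $(\tau,\sigma)$ and
let $\cE$ be exponential with mean $1$. Take these, and the choice of case
below, to be independent. Then
\begin{equation}\label{rde}
(\tau,\sigma)\overset{d}{=}(\cE,1)+
\begin{cases}
(0,0)&\text{with probability }1/2,\\
(\tau_1+\tau_2,\ \sigma_1+\sigma_2)&\text{with probability }(1-p)/2,\\
(|\tau_1-\tau_2|,\ \sigma_1+\sigma_2)&\text{with probability }p/2.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Condition on the first $\ah$-step, which arrives at an exponential time. If it
is $\ah$, the walk has reached $-1$. If it is $\aH$, the walk has to go from $1$
to $0$ and then from $0$ to $-1$, because its only negative increment is $-1$.
This gives the first two cases.

In the third case the first step has the law of $W$ conditioned to have type
$\ac$. It uses $|W|$ letters and moves the walk to $r$, where
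$\overline W=\aH^r$. The walk must then descend from $r$ to $-1$. Both stages
can be realised with a single fresh pair $(Y^\ah,Y^\ac)$, conditioned on
$\{\tau^\ac<\tau^\ah\}$. At time $\tau^\ac$ this pair has produced an envelope
$W$ with the required law, and $Y^\ah$ is at height $r$. By the strong Markov
property at $\tau^\ah\wedge\tau^\ac$, the continuation of $Y^\ah$ can serve as
the descent.

This descent lasts $\tau^\ah-\tau^\ac$. The envelope and the descent together
consist of the final $\aF$, the $\ac$-steps up to time $\tau^\ac$, and the
$\ah$-steps up to time $\tau^\ah$. That makes $1+\sigma^\ac+\sigma^\ah$ letters.
Finally, by symmetry, the law of $(|\tau^\ah-\tau^\ac|,\sigma^\ah+\sigma^\ac)$
is not changed by the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hit}(i)]
By \eqref{rde}, the function $g(z)=\E z^\sigma$ satisfies $g=\frac z2(1+g^2)$,
so $g(z)=(1-\sqrt{1-z^2})/z$. Thus $\sigma$ is distributed as the hitting time
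of $-1$ by a simple random walk, and
$\P(\sigma>2m)=\binom{2m}m4^{-m}\sim(\pi m)^{-1/2}$.
\end{proof}

Write the first coordinate of \eqref{rde} as
\begin{equation}\label{rde1}
\tau\overset d=\cE+V,\qquad
V=0,\quad \tau_1+\tau_2\quad\text{or}\quad|\tau_1-\tau_2| .
\end{equation}
\emph{At most one probability law on $[0,\infty)$ satisfies \eqref{rde1}.}
Indeed, iterating the equation $m$ times expresses $\tau$ through a
Galton--Watson tree with $0$ or $2$ children, each with probability $1/2$, where
copies of $\tau$ are inserted at generation $m$. The tree is critical, so with
probability tending to one that generation is empty and no copy is used. (This
is a standard argument for recursive distributional equations; see \cite{AB}.)
It therefore suffices to exhibit one solution.

\subsection{Guessing the solution}

This paragraph is motivation only. Write $\E e^{-is\tau}=1-a(s)-ib(s)$. Taking
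cosine transforms in \eqref{rde1} leads to
\begin{equation}\label{conic}
a^2=(1-2p)\,b^2+2sb ,
\end{equation}
a form of the quadratic loop equation of the $O(n)$ model \cite{BE}. Let $U$ be
the Laplace transform of $t\mapsto\P(\tau>t)$, so that $U(is)=(b-ia)/s$.
Equation \eqref{conic} is homogeneous in $(a,b,s)$, so it says that $U$ maps the
imaginary axis into a fixed hyperbola. One expects $U$ to be a conformal map
from the right half-plane onto the convex region bounded by one branch. Such
maps are given by Chebyshev functions, and the angle between the asymptotes,
which is $\pi\theta$, determines the exponent.

\subsection{The law of \texorpdfstring{$\tau$}{tau}}

Put $\phi=\pi\theta/2$ and $K=\theta^{-1}\tan\phi$. Since
$\cos2\phi=\sqrt q/2=p/(1-p)$, we have $\tan^2\phi=1-2p$.

\begin{prop}\label{P:law}
The function
\begin{equation}\label{rho}
\rho(\lambda)=\frac{2\cos^2\phi}{\pi\sin\phi}\,
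\sinh\Big(\theta\arcosh\frac K\lambda\Big),\qquad0<\lambda<K,
\end{equation}
is a probability density, and
$\P(\tau>t)=\int_0^Ke^{-\lambda t}\rho(\lambda)\,d\lambda$.
\end{prop}

\begin{proof}
\textbf{Step 1} (a Cauchy integral). The map $\cosh$ sends the strip
$|\operatorname{Im}y|<\pi$ onto $\mathbb C\setminus(-\infty,-1]$ and identifies
only $y$ with $-y$. So $\Psi(\cosh y)=\cosh\theta y$ defines an analytic
function on this slit plane. It satisfies $\Psi(0)=\cos\phi$,
$\Psi'(0)=\theta\sin\phi$, and $\Psi(w)=O(|w|^\theta)$ at infinity. For
$y\ge0$, its boundary values at $-\cosh y\pm i0$ are
$\cosh(\theta y\pm i\pi\theta)$, which differ by $2i\sin2\phi\,\sinh\theta y$.
Cauchy's formula on a keyhole contour gives
\[
\frac{\Psi(w)-\Psi(0)}w=\frac{\sin2\phi}\pi\int_1^\infty
\frac{\sinh(\theta\arcosh x)}{x(x+w)}\,dx .
\]
With $x=K/\lambda$ and $w=K/z$, this reads
\begin{equation}\label{stieltjes}
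\int_0^K\frac{\rho(\lambda)}{z+\lambda}\,d\lambda
=\frac{\cos\phi}{\sin^2\phi}\big(\Psi(K/z)-\cos\phi\big),
\qquad z\notin(-\infty,0].
\end{equation}
Multiplying by $z$ and letting $z\to+\infty$ gives
$\int\rho=K\theta\cot\phi=1$.

\smallskip
\textbf{Step 2} (the characteristic function). Let $\Lambda$ have density
$\rho$, and given $\Lambda$ let $\tau^*$ be exponential with rate $\Lambda$. Put
$G(z)=\E e^{-z\tau^*}=\E\frac\Lambda{\Lambda+z}$. For $s>0$ write
$G(is)=1-a(s)-ib(s)$, where
\begin{equation}\label{ab}
a(s)=\E\frac{s^2}{\Lambda^2+s^2},\qquad b(s)=\E\frac{s\Lambda}{\Lambda^2+s^2}.
\end{equation}
Define $y>0$ by $\sinh y=K/s$. Then $K/(is)=\cosh(y-i\pi/2)$, so
$\Psi(K/(is))=\cosh(\theta y-i\phi)$. At $z=is$ the left side of
\eqref{stieltjes} is $(b-ia)/s$. Comparing real and imaginary parts,
\begin{equation}\label{explicit}
a(s)=s\cot\phi\,\sinh\theta y,\qquad b(s)=s\cot^2\phi\,(\cosh\theta y-1).
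\end{equation}
The identity $\cosh^2\theta y-\sinh^2\theta y=1$ now shows that $a$ and $b$
satisfy \eqref{conic}.

\smallskip
\textbf{Step 3} (verification). Build $V$ as in \eqref{rde1} from two
independent copies of $\tau^*$. As the cosine is even, the absolute value
disappears from the cosine transform, and
\begin{align*}
\E\cos sV&=\frac12+\frac{1-p}2\operatorname{Re}\big(G(is)^2\big)
+\frac p2|G(is)|^2\\
&=1-a+\frac{a^2-(1-2p)b^2}2
\ \overset{\eqref{conic}}{=}\ 1-a+sb
\ =\ \operatorname{Re}\big[(1+is)G(is)\big].
\end{align*}
Moreover, $(1+z)G(z)=\E\big[\Lambda+(1-\Lambda)\frac\Lambda{\Lambda+z}\big]$ is
the Laplace transform of a finite signed measure on $[0,\infty)$. Such a measure
is determined by its cosine transform, so this one is the law of $V$. Hence
$G(z)=(1+z)^{-1}\E e^{-zV}$, that is, $\tau^*$ solves \eqref{rde1}. By
uniqueness, $\tau$ and $\tau^*$ have the same law.
\end{proof}

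\begin{proof}[Proof of Theorem \ref{T:hit}(ii)]
The function $\lambda^\theta\rho(\lambda)$ is bounded and has a positive limit
at $0$. Substitute $\lambda=u/t$ in Proposition~\ref{P:law} and use dominated
convergence. This gives $\P(\tau>t)\sim c_0t^{\theta-1}$, with
$c_0=(2K)^\theta\,\Gamma(1-\theta)\cos^2\phi/(\pi\sin\phi)$.
\end{proof}

\subsection{The truncated mean of the area}

\begin{proof}[Proof of Theorem \ref{T:hit}(iii)]
Call a function on $\mathbb R$ \emph{unimodal} if it is bounded, nonnegative,
even, and nonincreasing on $[0,\infty)$. Define
\[
Qf(t)=\tfrac12\,\E\big[f(t+\tau)+f(t-\tau)\big].
\]
By Proposition~\ref{P:law}, $Q$ is convolution with the unimodal density
$x\mapsto\frac12\E[\Lambda e^{-\Lambda|x|}]$. It therefore preserves
unimodality. (This is Wintner's classical lemma: unimodal functions are mixtures
of indicators of centred intervals, and the overlap of two intervals does not
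increase as their centres move apart.)

Fix $k$ and put $m(f)=\E[(\sigma\wedge k)f(\tau)]$ for unimodal $f$. Insert
\eqref{rde}, and use $f(\cE+V)\le f(V)\le f(0)$ and the subadditivity of
$x\mapsto x\wedge k$. This gives
\[
m(f)\le f(0)+\tfrac12\,\E\Big[(\sigma_1\wedge k+\sigma_2\wedge k)
\big\{(1-p)f(\tau_1+\tau_2)+pf(\tau_1-\tau_2)\big\}\Big].
\]
The expression in braces is symmetric in the two indices. Since $p<\frac12$ and
$f(\tau_1+\tau_2)\le f(\tau_1-\tau_2)$, it is at most
$\frac12f(\tau_1+\tau_2)+\frac12f(\tau_1-\tau_2)$. Hence
\[
m(f)\le f(0)+m(Qf).
\]
Iterating $k$ times, and bounding $m(Q^kf)$ by $k\,Q^kf(0)$, we obtain
\begin{equation}\label{iterate}
m(f)\le\sum_{j=0}^{k-1}Q^jf(0)+k\,Q^kf(0).
\end{equation}

Now take $f(t)=\P(\tau>|t|)$, for which
$m(f)=\E[\sigma^\ah\wedge k;\ \tau^\ah<\tau^\ac]$. By the Fourier transform of
the Cauchy law and \eqref{ab},
\[
f(t)=\E e^{-\Lambda|t|}=\frac2\pi\int_0^\infty\cos(st)\,\frac{b(s)}s\,ds ,
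\]
and $\frac2\pi\frac{b(s)}s\,ds$ is a probability measure. The operator $Q$
multiplies $t\mapsto\cos st$ by $1-a(s)$. By \eqref{ab}, $a$ is increasing with
values in $(0,1)$. For $s\le1$, \eqref{explicit} gives $a(s)\ge cs^\alpha$ and
$b(s)\le Cs^\alpha$, because $e^y$ is then comparable to $1/s$. So for $j\ge1$,
\[
Q^jf(0)=\frac2\pi\int_0^\infty(1-a(s))^j\,\frac{b(s)}s\,ds
\le C\int_0^1e^{-cjs^\alpha}s^{\alpha-1}\,ds+(1-a(1))^j\le\frac Cj .
\]
With \eqref{iterate}, this gives $m(f)\le C\log k$.
\end{proof}

\appendix
\section{The probability of a balanced word}

The following fact is known \cite{She,Chen}. We include a proof so that nothing
beyond the bijection has to be quoted. The proof uses \eqref{Alower}, which
concerns only $W$ and does not depend on Proposition~\ref{P:limit}.

\begin{lemma}\label{L:balanced}
The probability $Z_n$ that $X_1\cdots X_{2n}$ is balanced is $e^{-o(n)}$.
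\end{lemma}

\begin{proof}
A concatenation of balanced words is balanced, so $Z_{m+n}\ge Z_mZ_n>0$. By
Fekete's lemma, $Z_n^{1/n}$ converges to its supremum, which we write as
$e^{-2\delta}$. Suppose that $\delta>0$.

Let $u(l,r)$ be the total weight of the envelopes of type $\ah$ that have $l$
letters and reduce to $\aC^r$. Prefixing $\ac^r$ makes them balanced, so
$u(l,r)\le4^re^{-\delta l}$. Their orders outnumber their burgers by $r$, so
Hoeffding's inequality gives $u(l,r)\le e^{-r^2/2l}$. Use the first bound for
$r\le\delta l/2$ and the second for $\delta l/2<r\le l$. It follows that
$\P(|W|=l)=\frac4p\sum_ru(l,r)$ decays exponentially in $l$. This contradicts
\eqref{Alower}, because $|W|\ge\sA$.
\end{proof}

\end{document}
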